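\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FOP}{\Gamma^{\rm FOP}}
\newcommand{\ZZ}{{\mathbf Z}}

\title[A short proof of the FOP transversality theorem]{A Short Proof of the Fukaya--Ono--Parker Transversality Theorem on Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai and Xu, completing a program of Fukaya--Ono and B. Parker, constructed a transversality condition for single-valued sections of normally complex orbifold vector bundles which leads to integer-valued Euler cycles. We give a short proof of their transversality theorem, with all of its assertions. Compatible systems of tubular neighborhoods are replaced by a single vector field, obtained from a partition of unity. The comparison of Whitney stratifications for different degrees and different groups is replaced by a change of generators in a module.
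\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moduli spaces of pseudoholomorphic curves are modelled on zero sets of sections of orbifold vector bundles. An equivariant section usually cannot be made transverse, and the multivalued perturbations which repair this give rational counts. Fukaya and Ono \cite{FO} proposed to keep the perturbation single-valued and to make it complex polynomial in the directions normal to the orbifold strata. The zero set is then singular, but only in even codimension, so that its strata carry integral cycles. Parker \cite{Par} developed the proposal. Bai and Xu \cite[Theorem 1.1]{BX} turned it into a general transversality theorem, from which they derived integer-valued Gromov--Witten type invariants.

The proof in \cite{BX} takes up three sections and three appendices. The purpose of this paper is to give a much shorter one. We use no result of \cite{FO,Par,BX}. Beyond elementary differential topology, algebraic geometry and invariant theory, we need only the general facts on Whitney stratifications listed in Subsection \ref{ss:facts}.

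\subsection{Statement of the main result}

A representation of a finite group $G$ splits as $V=V^G\oplus\check V_G$, where $V^G$ is the fixed subspace. It is \emph{normally complex} (NC) if $\check V_G$ is given an invariant complex structure. An \emph{NC pair} $(\mc U,\mc E)$ consists of an effective orbifold without boundary and a vector bundle over it, whose tangent spaces and fibers are coherently NC representations of the isotropy groups; see Subsection \ref{ss:conv}.

The \emph{isotropy type} of a point $x$ is the isomorphism class $\gamma$ of the NC triple $(G_x,T_x,E_x)$. The points of type $\gamma$ form a manifold $\mc U_\gamma$, over which the fixed vectors of $\mc E$ form a bundle $\mc E_\gamma$. Identifying $(G,V,W)$ with $(G,V\oplus R,W\oplus R)$ for every NC representation $R$ gives the \emph{stable} isotropy types, and the notation $\mc U_\gamma$ extends to them. Those with $\dim V-\dim W=k$ form a poset $\underline\Gamma_k^{\rm NC}$, in which passing to a subgroup moves upwards. The type of the trivial group is denoted by $\gamma_k^*$. All dimensions are real.

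\begin{thm}[Bai--Xu]\label{thm:main}
One can attach to every NC pair $(\mc U,\mc E)$ a $C^0$-dense set $\FOP(\mc U,\mc E)$ of smooth sections, called \emph{FOP transverse}, so that the following hold.
\begin{enumerate}
\item {\bf (Classical transversality)} Over a manifold, they are exactly the sections transverse to the zero section.
\item {\bf (Locality)} FOP transversality is preserved by restriction to an open subset.
\item {\bf (Extension I)} An FOP transverse section over a neighborhood of a closed set $\mc Y\subset\mc U$ coincides near $\mc Y$ with one over $\mc U$, and hence with one over any prescribed open set containing $\mc Y$.
\item {\bf (Extension II)} An FOP transverse section over a closed suborbifold with ordinary normal bundle extends to one over $\mc U$.
\item {\bf (Product)} If $S\in\FOP(\mc U,\mc E)$ and $S'\in\FOP(\mc U',\mc E')$, then $S\boxplus S'\in\FOP(\mc U\times\mc U',\mc E\boxplus\mc E')$.
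\item {\bf (Stabilization)} Let $\pi:\mc F\to\mc U$ be an NC vector bundle, and let $\tau_{\mc F}$ be the tautological section of $\pi^*\mc F$. If $S\in\FOP(\mc U,\mc E)$, then $\pi^*S\oplus\tau_{\mc F}\in\FOP(\mc F,\pi^*\mc E\oplus\pi^*\mc F)$.
\item {\bf (Stratified regularity)} An FOP transverse section restricts to a transverse section of $\mc E_\gamma\to\mc U_\gamma$ for every isotropy type $\gamma$.
\end{enumerate}
Moreover, for every $k\in\mb Z$ there are a countable poset $\mf Z_k^{\rm univ}$, an order-preserving map $\rho_k:\mf Z_k^{\rm univ}\to\underline\Gamma_k^{\rm NC}$ and a strictly order-preserving map $n_k:\mf Z_k^{\rm univ}\to2\mb Z$, independent of $(\mc U,\mc E)$, with the following properties.
\begin{enumerate}
\item[(A)] If $\theta$ is maximal and $(G,V,W)$ represents $\rho_k(\theta)$, then $n_k(\theta)=\dim\check W_G-\dim\check V_G$.
\item[(B)] There is a distinguished maximal element $\theta_k$ with $\rho_k(\theta_k)=\gamma_k^*$.
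\item[(C)] If $\dim\mc U-\operatorname{rank}\mc E=k$ and $S\in\FOP(\mc U,\mc E)$, then $S^{-1}(0)$ is the disjoint union, over $\theta\in\mf Z_k^{\rm univ}$, of smooth submanifolds $S^{-1}(0)_\theta\subset\mc U_{\rho_k(\theta)}$ of dimension $k+n_k(\theta)$. The nonempty ones are the strata of a Thom--Mather stratification, and their closure order is the order of $\mf Z_k^{\rm univ}$.
\end{enumerate}
\end{thm}

\begin{rem}
This is an existence theorem. Our sections are defined using other auxiliary data than those of \cite{BX}, and we do not claim that the two sets $\FOP$ are equal. The geometric applications in \cite{BX} are not reproved here.
\end{rem}

\subsection{Ideas of the proof}

The first difficulty is to say globally what ``polynomial in the normal directions'' means. In \cite{BX} this is done with \emph{straightenings}: metrics and connections whose tubular neighborhoods of all the isotropy strata fit together exactly. We observe that only an argument for the polynomials is needed, and that a vector field $\nu$ can supply it. Our sections have the form $y\mapsto P_y(\nu(y))$. The one requirement on $\nu$ is that its normal derivative be positive. This condition is convex, so $\nu$ exists by a partition of unity. For the formula to make sense, the bundles need transition functions which are invariant under the isotropy groups, and these also come from partitions of unity.

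The second difficulty is to show that transversality to the universal zero set does not depend on the degree of the polynomials or on the group of the chart. We do not compare universal zero sets of different groups. We attach a zero set to \emph{any} finite generating family of the module of admissible sections. Adding generators replaces this set by its preimage under a submersion, which does not affect transversality. An explicit interpolation formula shows that generators at one point remain generators at nearby points, and both independence statements follow. The stratification is defined by a recipe that is visibly natural under submersions, so no theory of minimal stratifications is needed.

\subsection{Relations with other work}

Polynomial perturbations, and the special case of Lemma \ref{lem:interp} in which $Q$ is constant, are due to Fukaya--Ono \cite{FO}. Parker \cite{Par} introduced the module of normally complex sections, the use of a canonical Whitney stratification, and shears of the coefficient space as a means of comparing presentations. He also rigidifies his charts, and we borrow the word from him. Testing equivariant transversality on a generating family, and proving independence of that family, goes back to Bierstone \cite{Bie} and Field \cite{Fie} in the real setting. The inductive recipe for the stratification is that of Whitney and Mather \cite{Whi,Mat73}.

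From \cite{BX} we take the statement of the theorem and several ideas: making the strata respect isotropy, averaging against an interpolating polynomial, proving that the canonical stratification respects products, and treating stabilization by the implicit function theorem. Our field $\nu$ is analogous to the Euler-like vector fields of \cite{BLM}, but it serves all strata at once and is not asked to produce tubular neighborhoods.

The theorem and its variants are used in \cite{AB,BX26,BSWX}. Xu \cite{Xu} develops a parallel theory for other stratifications, in which straightenings are compatible systems of tubular neighborhoods. To our knowledge, what is new here is the construction of Section \ref{sec:rigid}, together with the way it combines with the Bierstone--Field method. These replace \cite[Subsection 2.4, Appendix A]{BX} and most of \cite[Section 3, Appendix B]{BX}. The saving of \cite[Appendix C]{BX} is not ours: we apply the equivariant form of Mather's theorem on control data, due to Pflaum--Wilkin \cite{PW}, to the frame bundle.

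\subsection{Plan of the paper}

Section \ref{sec:rigid} constructs the auxiliary data and the normally complex sections. Section \ref{sec:strat} concerns stratifications. Section \ref{sec:FOP} defines FOP transversality and proves Theorem \ref{thm:main}.

\section{Rigid Structures and Normally Complex Sections}\label{sec:rigid}

\subsection{Conventions}\label{ss:conv}

Orbifolds are effective, Hausdorff, second countable and without boundary. We use the same letter for a point of a chart $(G,U)$ and for its image. The chart is \emph{centered} at $x$ if $G=G_x$. We write $v=v^G+\check v$ for the decomposition of a vector, and $\check V$ for $\check V_G$ when the group is clear. The spaces $\check E_x$ and $\check T_x$ are taken with respect to $G_x$.

If $V$ is an NC representation of $G$ and $H\subset G$, then $\check V_H$ is a complex subspace of $\check V_G$, so $V$ is an NC representation of $H$. An \emph{NC map} of representations is an equivariant linear map which is complex linear on $\check V_G$.

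An \emph{NC structure} on a bundle $\mc E$ is a family of $G_x$-invariant complex structures $I_x$ on the spaces $\check E_x$ which is preserved by chart embeddings and is smooth in the following sense: for each chart and each subgroup $H$, the restriction of $I_x$ to the complement of $E_x^H$ depends smoothly on $x\in U^H$. This is the definition of \cite{BX}, stated pointwise. An NC structure on $\mc U$ is one on $T\mc U$. Two NC structures are \emph{concordant} if they are joined by a smooth path of NC structures; they then give the same isotropy types. For an NC bundle $\pi:\mc F\to\mc U$, a connection gives a splitting $T\mc F\cong\pi^*T\mc U\oplus\pi^*\mc F$, and hence an NC structure on the total space. Its concordance class depends only on the concordance classes on $\mc U$ and $\mc F$.

A bundle is \emph{ordinary} if all isotropy groups act trivially on its fibers. A \emph{closed suborbifold with ordinary normal bundle} is a closed subset whose preimage in each chart is a submanifold with isotropy groups acting trivially on its normal spaces. It inherits an NC structure.

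A function on a chart, possibly vector-valued, is \emph{invariant at $x$} if $f(gy)=f(y)$ for $g\in G_x$ and $y$ near $x$. Smooth functions on the orbifold have this property at every point. We use two facts repeatedly. A function invariant at $x$ is invariant at all nearby points, and its derivative at $x$ vanishes on $\check T_x$.

\subsection{Rigid structures on bundles}

\begin{defn}
A \emph{frame} of $\mc E$ consists of a chart $(G,U)$, an NC representation $W$ of $G$, and an equivariant trivialization $\tau_y:E_y\to W$, $y\in U$. Two frames are \emph{compatible} if, near each common point $x$, their transition function is invariant at $x$ and its values are NC maps of $G_x$-representations. A \emph{rigid structure} is a maximal family of compatible frames covering $\mc U$. Omitting all mention of complex structures defines \emph{real frames} and \emph{real rigid structures}.
\end{defn}

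A rigid structure induces an NC structure. On an NC bundle, we call it \emph{admissible} if the induced structure is concordant to the given one. Direct sums and external sums of rigid bundles are rigid, and so are their pullbacks to the total space of a vector bundle.

\begin{prop}\label{prop:rigid}
Let $\mc E$ be an NC bundle and let $\mc Y\subset\mc U$ be closed. An admissible rigid structure over a neighborhood of $\mc Y$ agrees near $\mc Y$ with an admissible rigid structure over $\mc U$.
\end{prop}

\begin{proof}
Let $I^t$ be a concordance, defined near $\mc Y$, from the NC structure of $\mc E$ to the induced one. Let $\chi$ be a cut-off function supported in its domain and equal to $1$ near $\mc Y$. Replacing the NC structure of $\mc E$ by the concordant structure $x\mapsto I_x^{\chi(x)}$, we may assume that it equals the induced one near $\mc Y$. Denote it by $I$.

\emph{Step 1: a real rigid structure.} Choose a locally finite family of charts $\mc U_i$ which carry real frames, relatively compact open sets $\mc U_i'\Subset\mc U_i$, and compact sets $K_i\subset\mc U_i'$ covering $\mc U$. Suppose the real structure has been extended to an open neighborhood $\mc O$ of $\mc Y_i=\mc Y\cup K_1\cup\dots\cup K_{i-1}$. Let $\tau$ be the real frame on $\mc U_i$, with values in $W$, and give $W$ an invariant norm.

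For $p\in\mc Y_i\cap\mc U_i$, take a real frame of the existing structure centered at $p$, and compose it with a constant so that it equals $\tau$ at $p$. Shrink it and move it around the orbit of $p$. This gives an equivariant trivialization $\tau^p$ near that orbit which is compatible with the existing structure and satisfies $\|\tau^p\tau^{-1}-1\|<1$. Take a partition of unity $\{\chi_0,\chi_p\}$ on $\mc U_i$ subordinate to $\mc U_i\setminus\mc Y_i$ and the domains of the $\tau^p$. Then
\[
\tau'=\chi_0\tau+\sum_p\chi_p\tau^p
\]
satisfies $\|\tau'\tau^{-1}-1\|<1$, so it is a real frame. Outside $\supp\chi_0$ it is compatible with the existing structure, because the $\chi_p$ are invariant. Remove from $\mc O$ the compact set $\ov{\mc U_i'}\cap\supp\chi_0$, which misses $\mc Y_i$, and adjoin $\tau'|_{\mc U_i'}$. We obtain a structure near $\mc Y_{i+1}$, and nothing has changed near $\mc Y_i$ or outside $\mc U_i$. By local finiteness the process converges.

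\emph{Step 2: the complex structures.} For a real endomorphism $B$ without real eigenvalues, let $j(B)$ be the complex structure which acts by $i$ on the generalized eigenspaces of the eigenvalues with positive imaginary part. It depends smoothly on $B$, and a linear map which intertwines $B$ and $B'$ also intertwines $j(B)$ and $j(B')$. If $B^2=-1$ then $j(B)=B$.

Fix an inner product on $\mc E$ and put $\|e\|_y^2=|e|^2+|I_ye|^2$ on $\check E_y$. In this norm $I_y$ is orthogonal and skew. Hence an endomorphism $B$ of $\check E_y$ satisfying
\begin{equation}\label{eq:close}
\|B-I_y\|_y<1
\end{equation}
has no real eigenvalue.

For each $x$, choose a real frame centered at $x$, and let $A^x$ be the endomorphism of $\mc E$ which in this frame is constantly $0\oplus I_x$. For $x\in\mc Y$ use one of the given frames, and for $x\notin\mc Y$ use a chart which misses $\mc Y$. By continuity of $I$ along the finitely many fixed sets through $x$, the restriction of $A^x$ to $\check E_y$ satisfies \eqref{eq:close} for $y$ near $x$. Patch the $A^x$ by a partition of unity. The resulting endomorphism $A$ satisfies \eqref{eq:close} on every $\check E_y$, by convexity, and in a real frame it is invariant at every point.

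In a real frame centered at $x$, put $J_y=j(A_y|_{\check W})$ for $y$ near $x$. The invariant function $\frac12(1-J_xJ_y)$ is invertible near $x$ and conjugates $J_y$ to $J_x$. Composing the frame with it on $\check W$ makes $J_y$ constant. Take as frames all centered real frames in which $J_y$ is constant, with that constant as the complex structure on $\check W$. Transition functions intertwine $A$, so these frames are compatible.

Near a point $y$ close to $\mc Y$, each $A^x$ that contributes to $A$ comes from a given frame. In a given frame centered at $y$, it therefore restricts on $\check W$ to the constant complex structure. The same is then true of $A$, so the new structure agrees with the given one near $\mc Y$. Finally, $j\big((1-t)I_y+tA|_{\check E_y}\big)$ is a concordance from $I$ to the induced NC structure.
\end{proof}

\subsection{Radial vector fields}

Suppose $T\mc U$ has a rigid structure. In a frame centered at $x$, a vector field $\nu$ is an equivariant map $U\to V$. Its derivative at $x$ sends $\check T_x$ to $\check V\cong\check T_x$, and so defines an endomorphism $D_x\nu$ of $\check T_x$. Invariant functions have zero derivative along $\check T_x$. Hence $D_x\nu$ is independent of the frame, and
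\begin{equation}\label{eq:linear}
D_x(f\nu)=f(x)\,D_x\nu\qquad\text{for } f\in C^\infty(\mc U).
\end{equation}

\begin{defn}
The field $\nu$ is \emph{radial} if, for some Riemannian metric, $\langle D_x\nu(\xi),\xi\rangle>0$ for all $x$ and all nonzero $\xi\in\check T_x$. A \emph{rigidification} of an NC pair consists of admissible rigid structures on $T\mc U$ and $\mc E$ and a radial vector field.
\end{defn}

\begin{prop}\label{prop:ext}
A rigidification over a neighborhood of a closed set $\mc Y$ agrees near $\mc Y$ with a rigidification over $\mc U$. In particular, rigidifications exist.
\end{prop}

\begin{proof}
Extend the rigid structures by Proposition \ref{prop:rigid}, and extend the metric, changing nothing near $\mc Y$. For $x\notin\mc Y$, choose a frame $\tau$ of $T\mc U$ centered at $x$ and an equivariant map $z:U\to V$ with $dz_x=\tau_x$. The normal derivative of the field $\tau^{-1}z$ at $y$ is the restriction of $\tau_y^{-1}dz_y$, which is positive for $y$ near $x$. Patch these fields, taken on sets missing $\mc Y$, with the given one by a partition of unity. By \eqref{eq:linear} the result is radial.
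\end{proof}

A product of rigidified pairs is rigidified, with radial field $(\nu,\nu')$. The next lemma treats total spaces.

\begin{lemma}\label{lem:total}
Let $(\mc U,\mc E)$ be rigidified, and let $\pi:\mc F\to\mc U$ be an NC bundle with an admissible rigid structure. Then $(\mc F,\pi^*\mc E)$ and $(\mc F,\pi^*\mc E\oplus\pi^*\mc F)$ have rigidifications of the following form. Frames of $T\mc U$, $\mc E$, $\mc F$ over $U$ with values in $V$, $W$, $R$ give frames of $T\mc F$, $\pi^*\mc E$, $\pi^*\mc F$ over $U\times R$ with values in $V\oplus R$, $W$, $R$. In these frames the radial field is $\hat\nu(y,r)=(\nu(y),r)$.
\end{lemma}

\begin{proof}
Patch the trivial connections of the frames of $\mc F$ by a partition of unity. The resulting splitting $T\mc F\cong\pi^*T\mc U\oplus\pi^*\mc F$ gives the frames, the field $\hat\nu=\pi^*\nu\oplus\tau_{\mc F}$, and a direct sum metric. The rigid structures are admissible by the definition of the NC structure on $\mc F$. In any frame, the connection form at $x$ vanishes on $\check T_x$, since the derivatives of the transition functions do. So on $\check T_{(x,r)}\subset\check T_x\oplus R$ the splitting agrees with the product splitting, and $D_{(x,r)}\hat\nu$ is the restriction of $D_x\nu\oplus1$. This is positive.
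\end{proof}

\subsection{Normally complex sections}

For complex representations $V,W$, let $\Poly_G(V,W)$ be the space of equivariant complex polynomial maps. It is a finitely generated module over $\mb C[V]^G$, because that ring is Noetherian and $\mb C[V]$ is finite over it. For NC representations, put
\[
\Pol_G(V,W)=W^G\oplus\Poly_G(\check V,\check W),
\]
and regard its elements as maps $V\to W$.

Fix a rigidification, a point $x$ with $G=G_x$, and frames of $T\mc U$ and $\mc E$ centered at $x$, with values in $V$ and $W$. Let $\mc A_x$ be the ring of germs of smooth real functions invariant at $x$.

\begin{defn}
Let $\mc M_x=\mc M_x(\mc E)$ be the $\mc A_x$-module of germs of sections generated by the $P\circ\nu$ with $P\in\Pol_G(V,W)$. A section is \emph{normally complex} (NC) if its germ at every $x$ lies in $\mc M_x$.
\end{defn}

Equivalently, $\mc M_x$ consists of the germs $y\mapsto P_y(\nu(y))$, where $y\mapsto P_y$ is a smooth invariant map into a finite-dimensional subspace of $\Pol_G(V,W)$. A change of frames composes $P_y$ on both sides with NC maps depending invariantly on $y$, so $\mc M_x$ is independent of the frames. The NC sections form a $C^\infty(\mc U)$-module.

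If $P_1,\dots,P_l$ generate $\Poly_G(\check V,\check W)$ over $\mb C[\check V]^G$, then $\mc M_x$ is generated by a basis of $W^G$ together with the sections $P_j\circ\check\nu$ and $iP_j\circ\check\nu$. We call these the \emph{standard generators}.

Choose an equivariant $z:U\to V$ whose derivative at $x$ is the frame. Since $D_x\nu$ is invertible, $(z^G,\check\nu):U\to V$ is an equivariant open embedding after $U$ is shrunk. We always shrink $U$ in this way. Then
\begin{equation}\label{eq:coord}
\check\nu:U\to\check V\ \text{ is a submersion, and the stabilizer of $\check\nu(y)$ is $G_y$.}
\end{equation}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $V,W$ be complex representations of $G$, let $v_0\in V$ have stabilizer $H$, and let $Q\in\Poly_H(V,W)$. There is an $H$-invariant smooth map $u\mapsto P_u$, from a neighborhood of $v_0$ to a finite-dimensional subspace of $\Poly_G(V,W)$, such that $P_u(u)=Q(u)$.
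\end{lemma}

\begin{proof}
Choose an invariant Hermitian product, linear in the first variable, and put
\[
L_u(v)=\prod_{g\notin H}\langle v-gu,\,u-gu\rangle,\qquad c(u)=\sum_{h\in H}L_u(hu).
\]
Then $L_{hu}(hv)=L_u(v)$ for $h\in H$, and $L_u(gu)=0$ for $g\notin H$. The function $c$ is $H$-invariant, and $c(v_0)>0$. Define
\[
P_u(v)=\frac1{c(u)}\sum_{g\in G}L_u(gv)\,g^{-1}Q(gv).
\]
This is a $G$-equivariant polynomial in $v$ of bounded degree. Substituting $hg$ for $g$ shows that $P_{hu}=P_u$. At $v=u$ only the terms with $g\in H$ survive, and they give $Q(u)$.
\end{proof}

\begin{lemma}\label{lem:coh}
Take frames centered at $x$, over a chart $(G,U)$.
\begin{enumerate}
\item For every $P\in\Pol_G(V,W)$ and every $y\in U$, the germ of $P\circ\nu$ lies in $\mc M_y$.
\item Generators of $\mc M_x$ generate $\mc M_y$ for all $y$ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=G_y$. The $W^H$-component of $P\circ\nu$ is $H$-invariant. The $\check W_H$-component is an $H$-equivariant complex polynomial in the $\check V_H$-component of $\nu$, with coefficients depending on the $H$-invariant function $\nu^H$. This proves (1); note that \eqref{eq:coord} was not used.

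For (2), any generating family expresses the standard generators on a neighborhood of $x$, so it suffices to treat those. An element of $\Pol_H(V,W)$ is the sum of a constant in $W^G$ and a map $v\mapsto Q(\check v)$ with $Q\in\Poly_H(\check V_G,\check W_G)$. By \eqref{eq:coord}, Lemma \ref{lem:interp} applies at $v_0=\check\nu(y)$. It gives $Q(\check\nu)=P_{\check\nu}(\check\nu)$ near $y$, which is an $\mc A_y$-combination of the standard generators.
\end{proof}

\section{The Canonical Stratification}\label{sec:strat}

\subsection{Classical facts}\label{ss:facts}

A pair $(X,Y)$ of disjoint submanifolds satisfies \emph{Whitney's condition (b)} at $y\in Y$ if the following holds. Whenever $x_i\in X$ and $y_i\in Y$ tend to $y$, the planes $T_{x_i}X$ converge, and the secants $\ov{x_iy_i}$ converge, the limit line lies in the limit plane. The pair is \emph{regular} if this holds at every $y\in Y$. A \emph{stratification} is a locally finite partition into locally closed manifolds, in which a stratum that meets the closure of another is contained in that closure. A \emph{Whitney stratification} is a stratification by submanifolds in which all pairs are regular.

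\emph{Control data} for a stratification $\{X_\alpha\}$ consist of neighborhoods $N_\alpha$ of the $X_\alpha$, retractions $\pi_\alpha:N_\alpha\to X_\alpha$, and continuous functions $\varrho_\alpha:N_\alpha\to[0,\infty)$ with zero set $X_\alpha$. One requires that $(\pi_\alpha,\varrho_\alpha):N_\alpha\cap X_\beta\to X_\alpha\times(0,\infty)$ be a smooth submersion for $\beta\ne\alpha$, and that $\pi_\alpha\pi_\beta=\pi_\alpha$ and $\varrho_\alpha\pi_\beta=\varrho_\alpha$ for $\alpha<\beta$ wherever both sides are defined. A stratification of a locally compact, Hausdorff, second countable space is \emph{Thom--Mather} if it admits control data.

We use the following published results.
\begin{enumerate}
\item[(F1)] Regularity is preserved by transverse preimages. If each of $(X,Y)$ and $(X',Y')$ is regular or consists of two equal manifolds, and $X\times X'\neq Y\times Y'$, then $(X\times X',Y\times Y')$ is regular \cite[Chapter I, \S1]{GWPL}.
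\item[(F2)] Let a closed set be partitioned into finitely many connected submanifolds, all pairs being regular. If a piece $C$ meets $\ov{C'}$, then $C\subset\ov{C'}$. In that case $\varphi^{-1}(C)\subset\ov{\varphi^{-1}(C')}$ for every smooth map $\varphi$ transverse to the pieces \cite[Corollaries 10.4 and 10.5]{Mat}.
\item[(F3)] For disjoint nonsingular locally closed algebraic sets $X,Y\subset\mb C^N$, the points of $Y$ at which condition (b) fails form a nowhere dense constructible subset of $Y$ \cite[\S19]{Whi}, \cite[\S4]{Mat73}. (Constructibility is Chevalley's theorem, applied to the closure of the set of tuples $(x,y,T_xX,\ov{xy})$.)
\item[(F4)] A complex algebraic set which is a smooth submanifold near a point is nonsingular there \cite[\S2]{Mil}.
\item[(F5)] Let a compact Lie group act on a manifold. A Whitney stratification of a closed subset by invariant submanifolds has control data with $N_\alpha$ and $\varrho_\alpha$ invariant and $\pi_\alpha$ equivariant \cite[Theorem 2.12]{PW}.
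\end{enumerate}

\subsection{Definition and naturality}

Let a finite group act on a manifold $M$, and let $Z\subset M$ be closed and invariant. We define closed sets $Z_d$ by descending induction, starting from $Z_d=Z$ for $d\ge\dim M$. Let $Z_d^\circ$ be the set of points of $Z_d$ which have an open neighborhood $O$ in $M$ such that
\begin{enumerate}
\item[(i)] $Z_d\cap O$ is a submanifold of dimension $d$;
\item[(ii)] all points of $Z_d\cap O$ have the same isotropy group;
\item[(iii)] $(Z_e^\circ,Z_d\cap O)$ is regular for every $e>d$.
\end{enumerate}
Put $Z_{d-1}=Z_d\setminus Z_d^\circ$. We call the $Z_d^\circ$ the \emph{strata} of $Z$, and we call $Z$ \emph{tame} if they cover it.

This recipe is local. It uses the action only through the isotropy groups of points, and its outcome does not change if $M$ is replaced by an invariant submanifold containing $Z$.

\begin{lemma}\label{lem:nat}
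Let $f:M'\to M$ be an equivariant submersion which preserves isotropy groups and has fibers of dimension $c$. Then $(f^{-1}Z)_{d+c}^\circ=f^{-1}(Z_d^\circ)$ for all $d$. Consequently $f^{-1}Z$ is tame near $p$ if and only if $Z$ is tame near $f(p)$, and a map $\iota$ into $M'$ is transverse to the strata of $f^{-1}Z$ exactly where $f\iota$ is transverse to those of $Z$.
\end{lemma}

\begin{proof}
Locally $f$ is a projection $O\times\mb R^c\to O$. If $X\times\mb R^c$ is a submanifold, then it is transverse to $O\times0$, so $X$ is a submanifold. Regularity passes to products with $\mb R^c$ by (F1), and it passes back by considering sequences in $O\times0$. Thus each of (i)--(iii) holds for subsets of $O$ if and only if it holds for their products with $\mb R^c$. The claim follows by descending induction on $d$.
\end{proof}

\subsection{Complex algebraic sets}

\begin{prop}\label{prop:alg}
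Let $Z$ be an invariant algebraic subset of a complex representation $M$ of $G$. Then each $Z_d$ is algebraic, of dimension at most $d$. In particular $Z$ is tame, its nonempty strata have even dimension, and they have finitely many connected components.
\end{prop}

\begin{proof}
Assume the claim for $Z_e$, $e\ge d$. By (F4), the points satisfying (i) form the $d$-dimensional nonsingular locus $Y$ of $Z_d$. The set $Z_d\setminus Y$ is algebraic of dimension less than $d$. In $Y$, condition (ii) fails exactly on the sets $Y'\cap M^g$, where $Y'$ is a component of $Y$ and $g\in G$ does not fix $Y'$ pointwise. By (F3), condition (iii) fails exactly on the closure of a nowhere dense constructible set. Hence $Z_{d-1}$ is algebraic of dimension less than $d$.
\end{proof}

\begin{prop}\label{prop:prod}
Let $Z$ and $Z'$ be as in Proposition \ref{prop:alg}, for groups $G$ and $G'$. Then, for the action of $G\times G'$,
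\[
(Z\times Z')_d^\circ=\bigsqcup_{a+b=d}Z_a^\circ\times Z_b'^{\,\circ}.
\]
\end{prop}

\begin{proof}
Assume the formula in dimensions greater than $d$, so that $(Z\times Z')_d$ equals $X=\bigcup_{a+b=d}Z_a\times Z_b'$. Each $Z_a^\circ\times Z_b'^{\,\circ}$ with $a+b=d$ is open in $X$ and satisfies (i)--(iii), by (F1). This gives one inclusion.

Conversely, let $(p,p')\in(Z\times Z')_d^\circ$. Near this point $X$ is a connected complex manifold covered by finitely many algebraic sets $Z_a\times Z_b'$. It therefore coincides with one of them on a neighborhood $O\times O'$, on which we may assume that (i)--(iii) hold. As $a+b=d$, the set $Z_b'\cap O'$ has dimension $b$, so it contains a point $p''$ of $Z_b'^{\,\circ}$. Near $O\times\{p''\}$, the set $X$ is the product of $Z_a$ with the manifold $Z_b'^{\,\circ}$. For $e>a$, the set $Z_e^\circ\times Z_b'^{\,\circ}$ is open in $(Z\times Z')_{e+b}^\circ$. As in Lemma \ref{lem:nat}, conditions (i)--(iii) for $X$ now imply (i)--(iii) for $Z_a\cap O$. Hence $p\in Z_a^\circ$, and by symmetry $p'\in Z_b'^{\,\circ}$.
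\end{proof}

Consider triples $(G,V,W)$ in which $V$ and $W$ are complex representations without nonzero fixed vectors. In each isomorphism class fix one triple, and fix generators $P_1,\dots,P_l$ of $\Poly_G(V,W)$ over $\mb C[V]^G$. Put
\[
\ZZ=\ZZ(G,V,W)=\Big\{(v,c)\in V\times\mb C^l\ \Big|\ \sum_jc_jP_j(v)=0\Big\}.
\]
A \emph{model stratum} is a connected component of a stratum of one of these varieties. There are countably many model strata in all.

\section{FOP Transverse Sections}\label{sec:FOP}

\subsection{The transversality condition}

Fix a rigidification. Let $S$ be an NC section, and let $\sigma=(\sigma_1,\dots,\sigma_m)$ generate $\mc M_x$. Take a chart $(G,U)$ centered at $x$ and so small that $\sigma$ generates $\mc M_y$ for every $y\in U$ (Lemma \ref{lem:coh}). Write $t\cdot\sigma=\sum t_j\sigma_j$ and define
\[
Z(S,\sigma)=\{(y,t)\in U\times\mb R^m\mid S(y)+t\cdot\sigma(y)=0\},
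\]
where $G$ acts trivially on $\mb R^m$.

Suppose first that $\sigma$ is the standard family. Identify $(G,\check V,\check W)$ with the fixed triple in its class, and write $S=S^G+\sum s_jP_j(\check\nu)$ with $s:U\to\mb C^l$ invariant. We call
\[
\varphi=(S^G,\check\nu,s):U\to W^G\times\check V\times\mb C^l
\]
a \emph{classifying map} for $S$. Writing $t=(t',t'')\in W^G\times\mb C^l$, we have
\begin{equation}\label{eq:Phi}
Z(S,\sigma)=\Phi^{-1}(0\times\ZZ),\qquad \Phi(y,t)=\varphi(y)+(t',0,t'').
\end{equation}
By \eqref{eq:coord}, $\Phi$ is a submersion which preserves isotropy groups.

\begin{lemma}\label{lem:indep}
For every generating family $\sigma$, the set $Z(S,\sigma)$ is tame near $(x,0)$. If $S(x)=0$ and $(x,0)$ lies in the stratum of dimension $d$, then neither the number $\delta(x)=d-m$ nor the transversality of $U\times0$ to that stratum at $(x,0)$ depends on $\sigma$.
\end{lemma}

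\begin{proof}
For the standard family, tameness follows from \eqref{eq:Phi}, Lemma \ref{lem:nat} and Proposition \ref{prop:alg}. Any two families are contained in their union, so it remains to compare $\sigma$ with a larger family $(\sigma,\sigma')$. Write $\sigma_i'=a_i\cdot\sigma$ with $a_i$ invariant, and put
\[
f(y,t,u)=\Big(y,\ t+\sum_iu_ia_i(y)\Big).
\]
Then $Z(S,(\sigma,\sigma'))=f^{-1}Z(S,\sigma)$. The map $f$ is a submersion which preserves isotropy groups and is the identity on $U\times0$. Apply Lemma \ref{lem:nat}.
\end{proof}

\begin{defn}
An NC section $S$ is \emph{FOP transverse} at a zero $x$ if $U\times0$ is transverse at $(x,0)$ to the stratum of $Z(S,\sigma)$ through that point. Equivalently, the projection from that stratum to $\mb R^m$ is a submersion at $(x,0)$. The set $\FOP(\mc U,\mc E)$ consists of the sections which, for some rigidification, are NC and FOP transverse at all their zeros.
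\end{defn}

Since $\sigma$ generates $\mc M_y$ throughout $U$, the one set $Z(S,\sigma)$ tests the condition at every zero $y\in U$, whatever its isotropy group. In particular, $S$ is FOP transverse on $U$ if and only if $\varphi$ is transverse to the strata of $0\times\ZZ$.

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Classical transversality, locality and stratified regularity}

Over a manifold every section is NC. Taking a basis of $W$ for $\sigma$, the set $Z(S,\sigma)$ is the graph of $-S$ and has a single stratum. Its projection is a submersion exactly where $dS$ is onto. This proves (1). Property (2) holds because rigidifications restrict to open sets.

For (7), let $x$ be a zero and $G=G_x$. By (ii), the stratum through $(x,0)$ lies in $U^G\times\mb R^m$ near that point. By transversality, for every $t$ it has a tangent vector $(\xi,t)$, and then $\xi\in T_x^G$ and $dS_x(\xi)+t\cdot\sigma(x)=0$. The vectors $\sigma_j(x)$ span $W^G$, so $dS_x(T_x^G)=W^G$.

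\subsubsection{Density and Extension I}

Both follow from the next statement, in which $\mc E$ has any inner product. For density take $\mc Y=\emptyset$; for (3), first extend the given section by a cut-off function.

\begin{prop}\label{prop:dense}
Let $S_0$ be a smooth section which is FOP transverse on a neighborhood $\mc V$ of a closed set $\mc Y$, and let $\epsilon>0$ be a continuous function on $\mc U$. There is $S\in\FOP(\mc U,\mc E)$ with $S=S_0$ near $\mc Y$ and $|S-S_0|<\epsilon$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:ext}, after shrinking $\mc V$ we may assume that its rigidification is defined on all of $\mc U$. Near $x\notin\mc Y$, the section which in a centered frame is constantly $S_0(x)\in W^{G_x}$ is NC and is $\epsilon/2$-close to $S_0$. Patching such sections with $S_0|_{\mc V}$ gives an NC section $S_1$ with $|S_1-S_0|<\epsilon/2$ and, after shrinking $\mc V$ again, $S_1=S_0$ on $\mc V$.

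Choose a locally finite family of charts $U_i$ missing $\mc Y$, each with a finite family $(\sigma_{ij})_j$ that generates at all of its points. Choose functions $\chi_i\ge0$ with compact support in the images of the $U_i$. We arrange that the sets $\{\chi_i>0\}$ cover $\mc U\setminus\mc V$. Put
\[
S^t=S_1+\sum_{i,j}t_{ij}\chi_i\sigma_{ij},\qquad |t_{ij}|\le c_i,
\]
with the $c_i>0$ so small that $|S^t-S_1|<\epsilon/2$. Each $S^t$ is NC and equals $S_0$ near $\mc Y$. Give the parameter space the product of the uniform probability measures.

Suppose some $\chi_i$ is positive at $x$. On a small chart $U$ centered at $x$, only finitely many of the $\chi_i\sigma_{ij}$ are nonzero, and they form a generating family $\sigma$. The set $Z(S^t,\sigma)$ is a translate of $Z(S_1,\sigma)$. So $S^t$ is FOP transverse on $U$ exactly when the corresponding finite part of $t$ is a regular value of the projection of every stratum of $Z(S_1,\sigma)$. By Sard's theorem this holds for almost every $t$. Countably many such charts cover $\bigcup_i\{\chi_i>0\}$, so some $t$ works on all of them.

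At any other point $x$, we have $x\in\mc V$, and all the $\chi_i$ vanish at $x$ together with their differentials. For generators $\sigma$ of $\mc M_x$ we can thus write $S^t=S_1+a\cdot\sigma$, where $a$ is invariant, $a(x)=0$ and $da_x=0$. The equivariant diffeomorphism $(y,u)\mapsto(y,u+a(y))$ carries $Z(S^t,\sigma)$ to $Z(S_1,\sigma)$ and is tangent to the identity at $(x,0)$. Hence $S^t$ is FOP transverse at $x$, because $S_1$ is.
\end{proof}

\subsubsection{Extension II}

Let $\mc X$ be the suborbifold, $\pi:\mc N\to\mc X$ its normal bundle, and $S$ an FOP transverse section over $\mc X$. Identify a neighborhood of $\mc X$ with a disk bundle in $\mc N$, and identify $\mc E$ there with $\pi^*(\mc E|_{\mc X})$. As $\mc N$ is ordinary, a point $(x,r)$ has the same isotropy group as $x$, and $\pi$ identifies the spaces $\check T$ and $\check E$ at these two points. The families $I_{(x,tr)}$, $0\le t\le1$, are therefore concordances from the NC structures pulled back from $\mc X$ to the given ones.

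The centered equivariant trivializations of $\mc N$ are automatically compatible, so $\mc N$ is rigid. Lemma \ref{lem:total} gives a rigidification near $\mc X$. The fiber $R$ is a trivial representation, so if $\sigma$ generates $\mc M_x$ then $\pi^*\sigma$ generates $\mc M_{(x,r)}$, and $Z(\pi^*S,\pi^*\sigma)=Z(S,\sigma)\times R$. By Lemma \ref{lem:nat}, $\pi^*S$ is FOP transverse. Now apply (3) with $\mc Y=\mc X$.

\subsubsection{Products}

Use the product rigidification. We have
\[
\Poly_{G\times G'}(\check V\oplus\check V',\check W)=\Poly_G(\check V,\check W)\otimes\mb C[\check V']^{G'},
\]
and likewise for $\check W'$. Hence $S\boxplus S'$ is NC, and if $\sigma$ and $\sigma'$ are the standard generators at $x$ and $x'$, then the $(\sigma_j,0)$ and $(0,\sigma_j')$ generate $\mc M_{(x,x')}$. The set attached to this family is
\[
Z(S,\sigma)\times Z(S',\sigma')=(\Phi\times\Phi')^{-1}(0\times\ZZ\times0\times\ZZ').
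\]
By Proposition \ref{prop:prod} and Lemma \ref{lem:nat}, its strata are locally products of strata. A product of submersions is a submersion, which proves (5).

\subsubsection{Stabilization}\label{sss:stab}

Give $\mc F$ an admissible rigid structure by Proposition \ref{prop:rigid}, and use the rigidification of Lemma \ref{lem:total}. In frames centered at $x$, the stabilized section is $\hat S(y,r)=(S(y),r)$. It is NC by Lemma \ref{lem:coh}(1), and its zeros are the points $(y,0)$ with $S(y)=0$.

Let $S(x)=0$ and let $\sigma$ generate $\mc M_x$. Complete the $(\sigma_j,0)$ to a generating family $\hat\sigma$ at $(x,0)$ by adding sections $(\alpha_i,\beta_i)\circ\hat\nu$, $1\le i\le p$, with $(\alpha_i,\beta_i)\in\Pol_G(V\oplus R,W\oplus R)$. Then $Z(\hat S,\hat\sigma)$ is the set of $(y,r,t,u)$ such that
\begin{align}
S(y)+t\cdot\sigma(y)+\sum_iu_i\alpha_i(\nu(y),r)&=0,\label{eq:first}\\
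r+\sum_iu_i\beta_i(\nu(y),r)&=0.\label{eq:second}
\end{align}
Near $(x,0,0,0)$, equation \eqref{eq:second} has a unique solution $r=r(y,u)$. It defines an invariant submanifold $M$ with equivariant coordinates $(y,t,u)$.

To see the form of this solution, we solve for its coefficients. Choose $\kappa_1,\dots,\kappa_N\in\Pol_G(V,R)$ such that the $\kappa_j\circ\nu$ generate $\mc M_x(\mc F)$. For $q\in\mb R^N$, the maps $v\mapsto\alpha_i(v,q\cdot\kappa(v))$ and $v\mapsto\beta_i(v,q\cdot\kappa(v))$ lie in $\Pol_G(V,W)$ and $\Pol_G(V,R)$. They have bounded degree and depend polynomially on $q$. Hence
\[
\alpha_i(\nu,q\cdot\kappa(\nu))=a_i(y,q)\cdot\sigma,\qquad
\beta_i(\nu,q\cdot\kappa(\nu))=b_i(y,q)\cdot\kappa(\nu),
\]
with $a_i$ and $b_i$ smooth and invariant in $y$. By the implicit function theorem, the equation $q+\sum u_ib_i(y,q)=0$ has a unique small solution $q(y,u)$. It vanishes at $u=0$, and it is invariant by uniqueness. Then $q(y,u)\cdot\kappa(\nu(y))$ solves \eqref{eq:second}, so it equals $r(y,u)$.

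Substituting in \eqref{eq:first}, we find that inside $M$,
\[
Z(\hat S,\hat\sigma)=f^{-1}Z(S,\sigma),\qquad
f(y,t,u)=\Big(y,\ t+\sum_iu_ia_i(y,q(y,u))\Big).
\]
Again $f$ is a submersion which preserves isotropy groups and is the identity on $U\times0$. By Lemma \ref{lem:nat}, $U\times0\subset M$ is transverse to the stratum of $Z(\hat S,\hat\sigma)$ through $(x,0,0)$. This says that $(t,u)$ is a submersion on that stratum, which proves (6). The same lemma shows that $\delta(x,0)=\delta(x)$.

\subsubsection{The universal strata}

Let $C$ be a model stratum of $\ZZ(G,V,W)$, and let $H$ be the common isotropy group of its points. Define
\[
n(C)=\dim C-2l-\dim V+\dim W\in2\mb Z.
\]
Let $\rho_k(C)$ be the stable type of $(H,V\oplus\mb R^a,W\oplus\mb R^b)$, where $a$ and $b$ are chosen to make the virtual dimension $k$. For one value of $k$, this type determines it for all others.

In what follows, every FOP transverse section comes with a rigidification that witnesses its transversality. Say that $C$ \emph{occurs} at a zero $y$ of such a section if $\varphi(y)\in0\times C$ for some classifying map $\varphi$ whose domain contains $y$. Some model stratum occurs at every zero. If $C$ occurs at $y$ and the pair has virtual dimension $k$, then \eqref{eq:coord} and a dimension count in \eqref{eq:Phi} give
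\begin{equation}\label{eq:inv}
\rho_k(C)=\text{the stable type of }y,\qquad k+n(C)=\delta(y)=\dim\varphi^{-1}(0\times C).
\end{equation}

Consider the equivalence relation on model strata generated by two rules. Strata which occur at the same zero of some section are equivalent. A stratum which occurs at a zero $y$ is equivalent to any which occurs at the zero $(y,0)$ of a stabilization, rigidified as in \S\ref{sss:stab}. For every $k$, let $\mf Z_k^{\rm univ}$ be the countable set of classes. Each zero $y$ now has a well-defined label $\theta(y)$, and we put
\[
S^{-1}(0)_\theta=\{y\in S^{-1}(0)\mid\theta(y)=\theta\}.
\]
By \eqref{eq:inv} and \S\ref{sss:stab}, both $\rho_k$ and $n$ descend to the classes. Set $n_k=n$.

To define the order, let $\Theta(C)$ be the set of classes of the model strata $C'$, in the same variety as $C$, for which $C\subset\ov{C'}$. If $C$ occurs at $y$ through $\varphi$, then a nearby zero $y'$ has the label of the model stratum containing $\varphi(y')$. So (F2) gives
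\begin{equation}\label{eq:adj}
\Theta(C)=\big\{\theta\ \big|\ y\in\ov{S^{-1}(0)_\theta}\big\}.
\end{equation}
The right side does not involve $\varphi$ and is unchanged by stabilization. Hence $\Theta$ descends to the classes, and we declare $\theta\le\theta'$ if $\theta'\in\Theta(\theta)$. This relation is reflexive and transitive. If $C\subset\ov{C'}$ and $C\ne C'$, then $\dim C<\dim C'$, because the sets $\ZZ_d$ are closed and distinct components of one stratum are not adjacent. Also, the isotropy group of $C'$ is contained in that of $C$. Thus $\le$ is a partial order, $n_k$ is strictly order-preserving, and $\rho_k$ is order-preserving.

Suppose the class of $C$ is maximal. Then $C$ meets the closure of no other model stratum, so it is open in $\ZZ$. It is therefore open in the zero set of
\[
\{v\in V^H\mid G_v=H\}\times\mb C^l\to W^H,\qquad(v,c)\mapsto\sum_jc_jP_j(v).
\]
By Lemma \ref{lem:interp} with $Q$ constant, the $P_j(v)$ span $W^H$, so this map is a submersion. Hence $\dim C=\dim V^H+2l-\dim W^H$, that is, $n(C)=\dim\check W_H-\dim\check V_H$. This number depends only on the stable type, which proves (A).

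For the trivial group, $\ZZ$ is a point. Its class $\theta_k$ is maximal and has type $\gamma_k^*$, and it labels every zero with trivial isotropy. This proves (B).

\subsubsection{The stratification of the zero locus}

Let $y$ be a zero, let $\varphi$ be a classifying map centered at $y$, and let $\varphi(y)\in0\times C$. Every other model stratum met by $\varphi$ near $y$ has larger dimension, and hence a different label. So near $y$ the set $S^{-1}(0)_{\theta(y)}$ is $\varphi^{-1}(0\times C)$. By \eqref{eq:inv}, this is a submanifold of $\mc U_{\rho_k(\theta(y))}$ of dimension $k+n_k(\theta(y))$. Only finitely many labels appear near $y$. By \eqref{eq:adj}, $y$ lies in the closure of $S^{-1}(0)_{\theta'}$ if and only if $\theta(y)\le\theta'$. Hence the nonempty pieces form a stratification whose closure order is that of $\mf Z_k^{\rm univ}$.

It remains to find control data. In the domain of a classifying map, each piece lifts to a union of components of the preimage of one stratum of $0\times\ZZ$. By (F1), the lifted pieces are pairwise regular.

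Choose a Riemannian metric, and let $\mathrm{Fr}\to\mc U$ be the bundle of orthonormal tangent frames. As $\mc U$ is effective, $\mathrm{Fr}$ is a manifold, and $\mc U$ is its quotient by the orthogonal group. Locally, the map $\mathrm{Fr}\to\mc U$ lifts to a submersion to a chart. By (F1) again, the preimages $\hat X_\theta$ of the pieces $S^{-1}(0)_\theta$ form a Whitney stratification of a closed subset of $\mathrm{Fr}$ by invariant submanifolds. By (F5) it has equivariant control data. Each $\hat X_\theta\to S^{-1}(0)_\theta$ is a surjective submersion whose fibers are the orbits, so these data descend to control data on $S^{-1}(0)$. This proves (C) and completes the proof of Theorem \ref{thm:main}.\qed

\begin{rem}
The labels $\theta(y)$ are preserved by stabilization, by construction. They are also preserved by pullback to the total space of an ordinary bundle, such as a collar, because the same model strata occur. These compatibilities are the ones needed to compare the strata of different perturbations.
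\end{rem}

\end{document}
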